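\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The strong renewal theorem on groups]{A characterization of the strong renewal theorem\\ on groups of polynomial growth}
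\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which random walks on a finitely generated group of polynomial growth satisfy the \emph{strong renewal theorem}, that is, have a regularly varying Green function. The step distribution is only assumed to be irreducible. The theorem holds if and only if the walk is attracted to a stable process whose Green function is positive and bounded on the unit sphere, and an explicit sum over one large step is negligible. Caravenna and Doney solved the problem for walks on the line that are assumed to be asymptotically stable. We show that stable attraction is itself a consequence of the theorem, and we dispense with commutativity, on which their method depends. For centered walks with finite variance we obtain sharp tail conditions, and we find that the Heisenberg group behaves better than $\Z^4$, although the two have the same growth.
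\end{abstract}

\maketitle

\section{Introduction and results}

The strong renewal theorem (SRT) states that the Green function of a transient random walk behaves at infinity, point by point, like the Green function of a stable process. Our main result, Theorem~\ref{th:main}, identifies all irreducible walks with this property on any group of polynomial growth, with no assumption of symmetry, of moments or of a scaling limit. We then give explicit sufficient conditions (Proposition~\ref{pr:Lp}) and treat walks with finite variance (Theorems~\ref{th:var} and~\ref{th:heis}).

\medskip\noindent\emph{Notation.}
$RV(\alpha)$ is the class of functions that vary regularly at infinity with index $\alpha$, see \cite{BGT}. We write $h\lesssim k$ if $h\le Ck$ for some constant $C$, and $h\approx k$ if $h\lesssim k\lesssim h$. Convergence in law is denoted by $\Rightarrow$.

\subsection{Scaling limits}\label{sec:scaling}

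Let $\Gamma$ be an infinite, finitely generated group of polynomial growth, with identity $e$. By Gromov's theorem \cite{Gr} and the structure theory of virtually nilpotent groups \cite{De}, there are a simply connected nilpotent Lie group $\cN$, a finite group $F$ of automorphisms of $\cN$, and a homomorphism $x\mapsto(\pi(x),f_x)$ from $\Gamma$ to $\cN\rtimes F$, with finite kernel and discrete cocompact image. We may assume that $x\mapsto f_x$ is onto $F$. On a first reading one can take $F$ trivial and $\Gamma\subset\cN$, as for $\Z^d\subset\R^d$.

We identify $\cN$ with its Lie algebra $\fn$. We fix a decomposition $\fn=\bigoplus_w\fn_w$ into $F$-invariant subspaces, indexed by finitely many \emph{weights} $w>0$, such that $[\fn_w,\fn_{w'}]\subseteq\bigoplus_{w''\ge w+w'}\fn_{w''}$. Each $\fn_w$ is given an $F$-invariant Euclidean norm $|\cdot|_2$, and we set
\[
\Delta_r u:=\sum_w r^wu_w,\qquad \|u\|:=\max_w|u_w|_2^{1/w},\qquad D:=\sum_w w\dim\fn_w .
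\]
The limit $u\bullet v:=\lim_{r\to\infty}\Delta_{1/r}(\Delta_ru\cdot\Delta_rv)$ makes $\fn$ a nilpotent group $\G$, on which the dilations $\Delta_r$ are automorphisms. Its unit sphere is $\Sigma:=\{\|u\|=1\}$. For $x\in\Gamma$ we write
\[
|x|:=\|\pi(x)\|\vee1,\qquad [x]_r:=\Delta_{1/r}\pi(x),\qquad \hat x:=[x]_{|x|}.
\]
We normalize Lebesgue measure $\mathrm du$ on $\G$ so that $\pi(\Gamma)$, counted with multiplicity, has density one.

The \emph{standard weights} are obtained by taking for $\fn_k$ a complement of the $(k+1)$-th term of the lower central series inside the $k$-th. Then $|x|$ is comparable to one plus the word length, and $D$ is the degree of growth \cite{Gu}. Other weights describe walks that spread at different rates in different directions, as in \cite{Be,CKSWZ}.

Let $(X_i)$ be i.i.d.\ with law $\mu$ on $\Gamma$, and set $S_0:=e$, $S_n:=X_1\cdots X_n$. \emph{We always assume that $\mu$ is irreducible}: its support generates $\Gamma$ as a semigroup. We fix
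\[
A\in RV(\alpha)\quad\text{with}\quad 0<\alpha<D .
\]
Without loss of generality, $A$ is a continuous increasing bijection of $[1,\infty)$. We put $a_n:=A^{-1}(n)$.

\begin{definition}
The walk is \emph{attracted} to a $\G$-valued random variable $Y$ if $[S_n]_{a_n}\Rightarrow Y$. We then set
\[
Y_t:=\Delta_{t^{1/\alpha}}Y,\qquad V(\cdot):=\int_0^\infty\P(Y_t\in\cdot)\dd t .
\]
The limit is \emph{regular} if $V$ has full support and $V(\mathrm du)\lesssim\|u\|^{\alpha-D}\dd u$.
\end{definition}

The laws of the $Y_t$ are those of a strictly stable L\'evy process on $\G$, and $V$ is its potential measure. Since $V$ is homogeneous, the upper bound only asks for a bounded density near $\Sigma$. Transient Brownian motions and isotropic stable processes are regular. The bound can fail for very singular L\'evy measures \cite{BS}.

\subsection{The strong renewal theorem}

The Green function of the walk and its natural order of magnitude are
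\[
G(x):=\sum_{n\ge0}\P(S_n=x),\qquad g(x):=g(|x|),\quad\text{where }\ g(r):=\frac{A(r)}{r^D}.
\]
We say that \emph{the SRT holds} if $G$ is finite and there is a continuous $\gamma:\Sigma\to(0,\infty)$ such that
\begin{equation}\label{eq:SRT}\tag{SRT}
G(x)\sim\gamma(\hat x)\,\frac{A(|x|)}{|x|^D}\qquad\text{as }|x|\to\infty .
\end{equation}

On the line, for walks in a stable domain of attraction with $\alpha<1$, such asymptotics always hold when $\alpha>\frac12$, and may fail when $\alpha\le\frac12$ \cite{GL,Wi,Er}. Doney \cite{Do} gave a local sufficient condition, and Caravenna and Doney \cite{CD} found necessary and sufficient ones. On $\Z^d$, sufficient conditions are due to Williamson \cite{Wi}, Chi \cite{Chi} and Berger \cite{Be} for stable limits, and to Spitzer \cite{Sp} and Uchiyama \cite{Uc} for finite variance. On groups of polynomial growth, the estimates of Alexopoulos \cite{Al1} cover centered walks with finite support. Chen, Kumagai, Saloff-Coste, Wang and Zheng \cite{CKSWZ} proved functional and local limit theorems for a class of symmetric stable-like walks on nilpotent groups.

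In all these works the existence of a scaling limit is assumed, or follows from assumptions on $\mu$. For renewal processes it can be recovered from the renewal measure by Karamata's Tauberian theorem. We know of no such converse for two-sided walks.

Our criterion involves the quantity
\begin{equation}\label{eq:I}
I(\delta;x):=\sum_{|a|\le\delta|x|}\ \sum_{|b|\le\delta|x|}g(a)\,\mu(a^{-1}xb^{-1})\,g(b).
\end{equation}
It estimates the weight of the paths that wander to a point $a$ near $e$, jump to a point $xb^{-1}$ near $x$, and then wander to $x$. We borrow the following terminology from \cite{CD}.

\begin{definition}
A function $J(\delta;x)\ge0$ is \emph{asymptotically negligible} (a.n.) if
\[
\lim_{\delta\to0}\ \limsup_{|x|\to\infty}\ \frac{J(\delta;x)}{g(x)}=0 .
\]
\end{definition}

\begin{theorem}[SRT on groups of polynomial growth]\label{th:main}
Let $\mu$ be an irreducible probability on $\Gamma$. The SRT holds if and only if both of the following conditions are satisfied:
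\begin{enumerate}
\item[(i)] the walk is attracted to a regular limit;
\item[(ii)] $I(\delta;x)$ is a.n.
\end{enumerate}
In this case $V(\mathrm du)=\|u\|^{\alpha-D}\,\gamma(\Delta_{1/\|u\|}u)\dd u$.
\end{theorem}

The main difficulty is to prove that one large step tells the whole story. In a commutative group, the parts of the path before and after a large step can be merged. This produces an extra factor $n$ in the sum that defines $G$, and the proof for renewal processes in \cite{CD} is a backward induction on the power of $n$. In a general group the two parts cannot be merged, and one gets an inequality that is \emph{quadratic} in $G$. We make it linear in two stages. First we show that $G$ exceeds a multiple of $g$ only by a function of very small mass. Then we compare $G$ and $g$ as convolution operators, on the left and on the right at the same time.

\begin{remark}
For $\Gamma=\Z$, condition (ii) says that the quantities $\tilde I_1$ and $\tilde I_1^*$ of \cite{CD} are a.n., which is shown there to be sufficient (Proposition~1.17). The conditions with several large steps in \cite{CD} arise because only $x\to+\infty$ is considered. Theorem~\ref{th:main} is about all directions at once and about $\gamma>0$, so it does not contain those one-sided results. When $\gamma$ may vanish we prove only the sufficiency of (ii), see Theorem~\ref{th:suff}.
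\end{remark}

\subsection{Sufficient conditions}

Write $\mu_r(x):=\mu(x)\ind_{\{|x|>r\}}$, and let $\|\cdot\|_p$ be the norm of $\ell^p(\Gamma)$.

\begin{proposition}\label{pr:Lp}
Suppose that the walk is attracted to a limit for which $V$ has full support. The SRT holds if, for some $p\in[1,\infty]$ with $p>D/(2\alpha)$,
\begin{equation}\label{eq:Lp}
\|\mu_r\|_p\lesssim\frac{r^{-D(1-1/p)}}{A(r)}\qquad(r\ge1).
\end{equation}
When $\alpha>D/2$, this is automatic with $p=1$.
\end{proposition}

The case $p=\infty$ is the local condition of Williamson and Doney. For $\alpha>D/2$ we conclude that \emph{the SRT is equivalent to attraction to a limit for which $V$ has full support}. Thus, on $\Z$ with $\frac12<\alpha<1$, it holds exactly when $A(r)\P(X_1>r)$ and $A(r)\P(X_1<-r)$ have positive finite limits.

\subsection{The finite variance case}

We call $\mu$ \emph{centered} if $\E[\chi(X_1)]=0$ for every homomorphism $\chi:\Gamma\to\R$.

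\begin{theorem}[SRT with finite variance]\label{th:var}
Take the standard weights, $A(r)=r^2$ and $D\ge3$. Let $\mu$ be irreducible and centered, with $\E|X_1|^2<\infty$. Then the SRT holds if and only if $I(\delta;x)$ is a.n. This is always the case for $D=3$. For $D\ge4$ it is the case if
\begin{equation}\label{eq:tail}
\P(|X_1|>r)=\begin{cases}o\big(r^{-2}/\log r\big)&\text{for }D=4,\\ o\big(r^{2-D}\big)&\text{for }D\ge5.\end{cases}
\end{equation}
On every $\Gamma$ with $D\ge4$, the SRT can fail if $o$ is replaced by $O$ in \eqref{eq:tail}.
\end{theorem}

The counterexamples make their long steps in central directions. Long steps in other directions are less harmful, because conjugation by them spreads out the preceding part of the path. Consider the discrete Heisenberg group, for which $D=4$, and let $\bar x\in\Z^2$ be the image of $x$ in the abelianization.

\begin{theorem}[Heisenberg group]\label{th:heis}
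An irreducible centered walk on the discrete Heisenberg group satisfies the SRT, with the standard weights and $A(r)=r^2$, if
\[
\E\bigg[|X_1|^2\log\Big(2+\frac{|X_1|}{1+|\bar X_1|_2}\Big)\bigg]<\infty .
\]
\end{theorem}

In particular, a second moment is enough when the steps are powers of the two standard generators. The corresponding statement on $\Z^4$ is false, by the example in Section~\ref{sec:counter}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:setup} collects preliminary facts.
\item Section~\ref{sec:key} reformulates the SRT and gives two key bounds.
\item Sections~\ref{sec:nec} and~\ref{sec:suff} prove the two implications of Theorem~\ref{th:main}.
\item Section~\ref{sec:soft} proves Proposition~\ref{pr:Lp} and the positive statements of Theorems~\ref{th:var} and~\ref{th:heis}.
\item Section~\ref{sec:counter} shows that \eqref{eq:tail} is sharp.
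\item Appendix~\ref{sec:app} proves the local limit theorem that we use.
\end{itemize}

\section{Setup}\label{sec:setup}

\subsection{Notation}
We write $(h*k)(x):=\sum_yh(y)k(y^{-1}x)$, $p_n(x):=\P(S_n=x)$ and $B(r):=\{x:|x|\le r\}$. For $r\ge1$ we set
\[
g_r:=g\ind_{B(r)},\qquad U_r:=\sum_{0\le n\le A(r)}p_n,\qquad \tau_r:=\min\{n:|S_n|>r\},
\]
and $U_\infty:=G$. Note that $\|U_r\|_1\le2A(r)$. The \emph{reversed walk} has steps $X_i^{-1}$, so at time $n$ it has the law of $S_n^{-1}$.

\subsection{Geometry}
By the Campbell--Hausdorff formula, the $\fn_w$-component of $u\cdot v$ is a polynomial whose monomials have weighted degree at most $w$. Hence the limit that defines $\bullet$ is locally uniform, and $\bullet$ is the Campbell--Hausdorff product of a graded bracket. In both groups $u^{-1}=-u$, Lebesgue measure is bi-invariant, and $F$ acts by automorphisms. Since $\pi(xy)=\pi(x)\cdot f_x\pi(y)$, there is $\kappa\ge2$ with
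\begin{equation}\label{eq:quasi}
|x^{-1}|=|x|,\qquad|xy|\le\kappa\,(|x|\vee|y|).
\end{equation}
Moreover $[x^{-1}]_r=f_x^{-1}[x]_r^{-1}$ and, as $r\to\infty$, uniformly for $|x|,|y|\lesssim r$,
\begin{equation}\label{eq:mult}
[xy]_r=[x]_r\bullet f_x[y]_r+o(1),\qquad \frac{|x^{-1}y|}{r}=\big\|[x]_r^{-1}\bullet[y]_r\big\|+o(1).
\end{equation}
Counted with multiplicity, $\pi(\Gamma)$ is a finite union of cosets of a lattice in $\cN$, and this lattice has a bounded fundamental domain. Therefore
\begin{equation}\label{eq:equi}
r^{-D}\sum_{x\in\Gamma}h([x]_r)\longrightarrow\int h(u)\dd u
\end{equation}
for every Riemann integrable $h$ with compact support. In particular $\#B(r)\approx r^D$, and every $u\in\G$ is a limit of points $[x_r]_r$.

\subsection{Regular variation}
Potter's bounds \cite[Theorem~1.5.6]{BGT} give $A(r)/A(R)\lesssim_\eps(r/R)^{\alpha-\eps}$ and $A(r)/A(R)\gtrsim_\eps(r/R)^{\alpha+\eps}$ for $1\le r\le R$. We will often use the following consequences, for the same range of $r$ and $R$:
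\begin{equation}\label{eq:potter}
\frac{A(r)}{A(R)}\lesssim\Big(\frac rR\Big)^{\alpha/2},\qquad \frac{g(R)}{g(r)}\lesssim\Big(\frac rR\Big)^{(D-\alpha)/2},\qquad\|g_r\|_1\approx A(r).
\end{equation}

\subsection{Exit times}
The next lemma does not need irreducibility.

\begin{lemma}\label{lem:exit}
Suppose that $([S_n]_{a_n})_{n\ge1}$ is tight, or that for some $c\in(0,1)$
\begin{equation}\label{eq:stay}
\P(\tau_r>cA(r))\ge c\qquad(r\ge1).
\end{equation}
Then, for all $r,n\ge1$,
\begin{equation}\label{eq:exit}
\P(\tau_r\le n)\lesssim\frac n{A(r)},\qquad\text{and in particular}\qquad\|\mu_r\|_1\lesssim\frac1{A(r)}.
\end{equation}
\end{lemma}

\begin{proof}
Under tightness there is $K$ such that $\P(|S_k|>Ka_n)\le\frac14$ for all $k\le n$. Put $\tau=\tau_{\kappa Ka_n}$. If $\tau\le n$ and $|S_\tau^{-1}S_n|\le Ka_n$, then $|S_n|>Ka_n$ by \eqref{eq:quasi}. The Markov property gives $\frac34\P(\tau\le n)\le\frac14$, and \eqref{eq:stay} follows.

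Now assume \eqref{eq:stay}. Let $n\le cA(r)$ be a positive integer and let $k=\lfloor cA(r)/n\rfloor$. On $\{\tau_r>kn\}$, during each of the first $k$ blocks of $n$ steps, the displacement from the start of the block stays in $B(\kappa r)$. Hence $\P(\tau_{\kappa r}>n)^k\ge c$, and so $\P(\tau_{\kappa r}\le n)\le k^{-1}\log(1/c)$. This proves \eqref{eq:exit}, the remaining ranges being trivial.
\end{proof}

Let us replace $\mu$ by $\frac12(\mu+\ind_{\{e\}})$, and $A$ by a function equivalent to $2A$. This multiplies $G$ by $2$. It does not affect \eqref{eq:SRT}, the a.n.\ of $I$, or \eqref{eq:Lp}. It does not affect attraction to a given $Y$ either. Indeed, each of the two walks is the other one at a random time that obeys a law of large numbers, and by \eqref{eq:exit} and \eqref{eq:mult} a time error $o(n)$ does not change the limit. \emph{In Sections~\ref{sec:setup}--\ref{sec:suff} and in the Appendix we therefore assume that $\mu(e)>0$.}

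\begin{lemma}\label{lem:F}
Suppose that $[S_n]_r\Rightarrow W$ along some sequence with $n,r\to\infty$. Then the law of $W$ is $F$-invariant, and $[S_n^{-1}]_r\Rightarrow W^{-1}$. If also $[S_{n'}]_r\Rightarrow W'$ with $n'\to\infty$, then $[S_{n+n'}]_r\Rightarrow W\bullet W'$ with independent factors.
\end{lemma}

\begin{proof}
The law of $f_{S_k}$ tends to the uniform law on $F$ as $k\to\infty$. For fixed $k$, we have $[S_n]_r-[S_{n-k}]_r\to0$ in probability, by \eqref{eq:mult}. Separating the first $k$ steps from the others shows that $W$ has the law of $f_{S_k}W$, with $S_k$ independent of $W$. Letting $k\to\infty$ gives the invariance. Separating the last $k$ steps shows that $f_{S_n}$ is asymptotically uniform and independent of $[S_n]_r$. The other two claims now follow from the formulas for $[x^{-1}]_r$ and $[xy]_r$.
\end{proof}

If the walk is attracted to $Y$, then $[S_{\lfloor tA(r)\rfloor}]_r\Rightarrow Y_t$ as $r\to\infty$. Hence the laws $\nu_t$ of the $Y_t$ form an $F$-invariant convolution semigroup on $\G$, and the reversed walk is attracted to $Y^{-1}$.

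\subsection{Local limit theorem}
The next two results are proved in Appendix~\ref{sec:app}. In both, the walk is assumed to be attracted to $Y$.

\begin{lemma}\label{lem:density}
If $\chi(Y)$ is non-degenerate for every non-zero continuous homomorphism $\chi:\G\to\R$, then $Y$ has a density. This applies whenever $V$ has full support.
\end{lemma}

\begin{proposition}\label{pr:LLT}
If $Y$ has a density, then this density has a bounded continuous version $\phi$, and
\begin{equation}\label{eq:LLT}
\|p_n\|_\infty\lesssim a_n^{-D},\qquad a_n^D\,p_n(x_n)\to\phi(u)\quad\text{whenever }[x_n]_{a_n}\to u .
\end{equation}
\end{proposition}

\section{Strategy and key bounds}\label{sec:key}

In this section the walk is attracted to a limit $Y$ that has a density.

\subsection{Reformulation of the SRT}
As on the line \cite[Section~4.1]{CD}, the issue is the contribution of small times,
\[
T(\delta;x):=U_{\delta|x|}(x).
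\]
Let $\phi_t(u):=t^{-D/\alpha}\phi(\Delta_{t^{-1/\alpha}}u)$ be the density of $Y_t$, and put
\[
\gamma_\delta:=\int_{\delta^\alpha}^\infty\phi_t\dd t,\qquad\gamma:=\gamma_0 .
\]
Since $D>\alpha$, the function $\gamma_\delta$ is continuous for $\delta>0$. So $\gamma$ is a lower semicontinuous density of $V$, homogeneous of degree $\alpha-D$.

\begin{lemma}\label{lem:refor}
The walk is transient, and for each $\delta\in(0,1]$
\begin{equation}\label{eq:large}
\frac{G(x)-T(\delta;x)}{g(x)}-\gamma_\delta(\hat x)\longrightarrow0\qquad\text{as }|x|\to\infty .
\end{equation}
If $T$ is a.n., then $\gamma$ is finite and continuous on $\Sigma$, and $G(x)/g(x)-\gamma(\hat x)\to0$. If $V$ has full support, then $\gamma>0$ everywhere.
\end{lemma}

\begin{proof}
Transience follows from $\sum_na_n^{-D}<\infty$. Let $R=|x|\to\infty$ with $\hat x\to u$. By \eqref{eq:LLT}, $R^Dp_{\lceil tA(R)\rceil}(x)\to\phi_t(u)$ for each $t>0$. By \eqref{eq:LLT} and Potter's bounds, these functions of $t$ are dominated on $[\delta^\alpha/2,\infty)$ by $C_\delta\, t^{-1-\eps}$, for some $\eps>0$. Integrating in $t$ gives \eqref{eq:large}.

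For $0<\delta'<\delta$, relation \eqref{eq:large} yields $\sup_\Sigma(\gamma_{\delta'}-\gamma_\delta)\le\limsup_xT(\delta;x)/g(x)$. So if $T$ is a.n., then $\gamma_\delta\to\gamma$ uniformly on $\Sigma$, and the second claim follows.

Finally, fix $u$. The set $\{y:\gamma(y^{-1}\bullet u)>0\}$ is open and non-empty. If $V$ has full support, some $\nu_t$ charges it, and then $\gamma(u)\ge\int\gamma(y^{-1}\bullet u)\,\nu_t(\mathrm dy)>0$.
\end{proof}

\subsection{Key bounds}
For a radius $\rho\ge1$, the \emph{successive exit times} are $\sigma_0:=0$ and $\sigma_{i+1}:=\min\{n>\sigma_i:|S_{\sigma_i}^{-1}S_n|>\rho\}$. They satisfy $\P(\sigma_i\le n)\le\P(\tau_\rho\le n)^i$.

The first bound rests on a local large deviation estimate, which is a rough version for groups of \cite[Theorem~1.1]{CD}.

\begin{lemma}[No big jump]\label{lem:nobig}
There are $c_0\in(0,1)$ and $C<\infty$ such that, for $|x|=R>1$ and $1\le r\le R$,
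\begin{equation}\label{eq:basic}
U_r(x)\le C\,(r/R)^{\alpha/2}g(R)+(U_r*\mu_{c_0R}*U_r)(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $m>D/\alpha$, take $c_0<\kappa^{-m-1}$ and put $\rho=c_0R$. The paths with a step larger than $\rho$ contribute at most the last term of \eqref{eq:basic}. For the other paths we may assume $\rho\ge1$, and we claim that
\begin{equation}\label{eq:LLD}
\P\Big(S_n=x,\ \max_{i\le n}|X_i|\le\rho\Big)\lesssim\frac1{a_n^D}\Big(\frac n{A(R)}\Big)^m .
\end{equation}
Cut the path at time $\lfloor n/2\rfloor$. One of the two halves has a displacement of norm at least $R/\kappa$. If that half had fewer than $m$ successive exits at radius $\rho$, its displacement would be a product of at most $m$ elements of $B(\kappa\rho)$, so its norm would be at most $\kappa^m\rho<R/\kappa$. Hence it has at least $m$ exits, which has probability $\lesssim(n/A(R))^m$ by \eqref{eq:exit}. Given this half, the other one takes the required value with probability $\lesssim a_n^{-D}$. This proves \eqref{eq:LLD}.

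The sum of \eqref{eq:LLD} over $n\le A(r)$ is $\lesssim g(R)\,(R/r)^D(A(r)/A(R))^{m+1}$. Since $m\alpha>D$, Potter's bounds complete the proof.
\end{proof}

By \eqref{eq:exit} we can fix $L\ge1$ such that $\P(\tau_{Lr}\le A(r))\le\frac12$ for all $r\ge1$, both for the walk and for the reversed walk.

\begin{lemma}[Localization]\label{lem:loc}
For each $r\ge1$ there are functions $H_r,H_r'\ge0$, with $\ell^1$ norms at most $2$, such that for all $1\le s\le r$
\[
U_s\le H_r*(U_s\ind_{B(Lr)}),\qquad U_s\le(U_s\ind_{B(Lr)})*H_r' .
\]
\end{lemma}

\begin{proof}
Use the successive exit times at radius $Lr$, and set $H_r(y):=\sum_{i\ge0}\P(S_{\sigma_i}=y,\ \sigma_i\le A(r))$. Then $\|H_r\|_1\le\sum_i2^{-i}=2$. For the first inequality, split according to the index $i$ with $\sigma_i\le n<\sigma_{i+1}$, and use the Markov property at $\sigma_i$. The second is the first for the reversed walk.
\end{proof}

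\section{Proof of Theorem~\ref{th:main}: necessity}\label{sec:nec}

We assume \eqref{eq:SRT}, and we extend $\gamma$ to $\G\setminus\{0\}$ as a homogeneous function of degree $\alpha-D$. By irreducibility $G$ is positive, so $G\approx g$ on all of $\Gamma$. It follows from \eqref{eq:potter} that
\begin{equation}\label{eq:occ}
\sup_{y\in\Gamma}\ \sum_{x\in B(r)}G(y^{-1}x)\lesssim A(r).
\end{equation}

\subsection*{Step 1: exit times}
Let $G^r(x):=\sum_n\P(S_n=x,\ n<\tau_r)$. Since $\tau_r<\infty$ a.s.,
\begin{equation}\label{eq:dynkin}
G(x)=G^r(x)+\E\big[G(S_{\tau_r}^{-1}x)\big].
\end{equation}
Let $|x|\le\eta r$ with $\eta\le1/\kappa$. Then $|S_{\tau_r}^{-1}x|>r/\kappa$, so the last term is $\lesssim g(r)\lesssim\eta^{(D-\alpha)/2}G(x)$. We can therefore fix $\eta>0$ such that
\begin{equation}\label{eq:killed}
G^r\ge\tfrac12G\quad\text{on }B(\eta r).
\end{equation}
Summing over $B(\eta r)$ gives $\E[\tau_r]\gtrsim A(r)$. On the other hand, \eqref{eq:occ} and the Markov property give $\E[\tau_r]\le n+CA(r)\P(\tau_r>n)$ for every $n\ge0$. These two bounds imply \eqref{eq:stay}, and hence \eqref{eq:exit}.

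\subsection*{Step 2: subsequential limits}
Let $\nu^r_t$ be the law of $[S_{\lfloor tA(r)\rfloor}]_r$. By \eqref{eq:exit}, for all $t,K>0$,
\[
\limsup_{r\to\infty}\P\Big(\max_{k\le tA(r)}|S_k|>Kr\Big)\lesssim tK^{-\alpha}.
\]
So $(\nu^r_t)_r$ is tight for each $t$ and, by \eqref{eq:mult}, asymptotically equicontinuous in $t$. Every sequence $r\to\infty$ thus has a subsequence along which $\nu_t^r\Rightarrow\nu_t$ for all $t\ge0$, with $t\mapsto\nu_t$ weakly continuous. By Lemma~\ref{lem:F}, $(\nu_t)$ is an $F$-invariant convolution semigroup on $\G$. We claim that
\begin{equation}\label{eq:pot}
\int_0^\infty\nu_t\dd t=\gamma(u)\dd u .
\end{equation}

Let $h\ge0$ be continuous and supported in $\{\|u\|\le K_0\}$, with $K_0\ge1$. Then
\[
\int_0^\infty\nu_t^r(h)\dd t=\frac1{A(r)}\sum_xG(x)\,h([x]_r)\longrightarrow\int h\gamma\dd u .
\]
Here we used \eqref{eq:SRT} and \eqref{eq:equi} for $|x|>\eps r$, and \eqref{eq:occ} for $|x|\le\eps r$. To get \eqref{eq:pot}, it remains to show that large $t$ contribute little, uniformly in $r$.

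Put $\rho=K_0r$ and $\psi(y):=\sum_{x\in B(\rho)}G(y^{-1}x)$. Then $\psi\lesssim A(\rho)$ everywhere. For $K\ge\kappa$ and $|y|>K\rho$, we have $\psi(y)\lesssim K^{-(D-\alpha)/2}A(\rho)$ by \eqref{eq:potter}. The quantity $\E[\psi(S_n)]=\sum_{k\ge n}\P(|S_k|\le\rho)$ decreases in $n$, so by \eqref{eq:occ}
\[
\sum_{k\ge n}\P(|S_k|\le\rho)\le\frac1n\sum_{k<n}\E[\psi(S_k)]\lesssim A(\rho)\Big(K^{-(D-\alpha)/2}+\frac{A(K\rho)}n\Big).
\]
Take $n=\lfloor tA(r)\rfloor$, divide by $A(r)$, and let $r$, then $t$, then $K$ tend to infinity. This proves \eqref{eq:pot}.

\subsection*{Step 3: uniqueness of the limit}
We use the resolvent equation, as in the commutative theory \cite{BF}. Let $(\nu_t)$ and $(\nu'_t)$ be two subsequential limits. They have the same potential $V=\gamma\dd u$, which is locally finite. For $\lambda>0$ put $V_\lambda:=\int_0^\infty e^{-\lambda t}\nu_t\dd t$, and define $V'_\lambda$ likewise. Then
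\[
V=V_\lambda+\lambda\,V_\lambda*V=V'_\lambda+\lambda\,V*V'_\lambda .
\]
Substituting each of these expressions for $V$, we get
\[
V_\lambda*V=V_\lambda*V_\lambda'+\lambda\,V_\lambda*V*V'_\lambda=V*V'_\lambda .
\]
All these measures are bounded by $V/\lambda$, so $V_\lambda=V_\lambda'$. By uniqueness of Laplace transforms and continuity, $\nu_t=\nu'_t$ for all $t$.

Consequently $\nu_1^r$ converges as $r\to\infty$. Taking $r=a_n$, we see that the walk is attracted to a limit with potential measure $\gamma\dd u$. This proves (i) and the last statement of the theorem. It also shows that $\gamma$ is $F$-invariant.

\subsection*{Step 4: the quantity $I$}
Let $|x|=R$ be large, let $\sqrt\delta<1/\kappa$, and put $\tau=\tau_{\delta R}$. By \eqref{eq:dynkin}, $G(x)=\E[G(S_\tau^{-1}x)]$. Consider the event $\Omega:=\{|S_\tau|>\sqrt\delta R\}$. On $\Omega$ the step $X_\tau$ is larger than $\sqrt\delta R/\kappa$, so
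\[
\P(\Omega)\le\E[\tau]\,\|\mu_{\sqrt\delta R/\kappa}\|_1\lesssim\frac{A(\delta R)}{A(\sqrt\delta R)}\lesssim\delta^{\alpha/4}.
\]
Outside $\Omega$, by \eqref{eq:mult}, the point $[S_\tau^{-1}x]_R$ is within $o(1)$ of the $F$-orbit of $\hat x$. Here $o(1)$ is uniform, and refers to $R\to\infty$ followed by $\delta\to0$. By \eqref{eq:SRT} and the continuity and $F$-invariance of $\gamma$, we get $G(S_\tau^{-1}x)\ge(1-o(1))G(x)$ outside $\Omega$. Therefore $\E[G(S_\tau^{-1}x);\Omega]$ is a.n.

Now write $a=S_{\tau-1}$ and $b=S_\tau^{-1}x$. If $|b|\le\eta\delta R$, then $|xb^{-1}|\ge R/\kappa>\sqrt\delta R$, so $\Omega$ occurs. By \eqref{eq:killed},
\[
\E[G(S_\tau^{-1}x);\Omega]\ge\sum_{a,b\in B(\eta\delta R)}G^{\delta R}(a)\,\mu(a^{-1}xb^{-1})\,G(b)\gtrsim I(\eta\delta;x).
\]
This proves (ii).\qed

\section{Proof of Theorem~\ref{th:main}: sufficiency}\label{sec:suff}

By Lemmas~\ref{lem:density} and~\ref{lem:refor}, it is enough to prove the following statement, in which $\gamma$ is allowed to vanish.

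\begin{theorem}\label{th:suff}
Suppose that the walk is attracted to a limit with a density, that $V(\mathrm du)\lesssim\|u\|^{\alpha-D}\dd u$, and that $I$ is a.n. Then $T$ is a.n. Consequently $\gamma$ is continuous on $\Sigma$ and $G(x)=(\gamma(\hat x)+o(1))\,g(x)$.
\end{theorem}

The hypotheses also hold for the reversed walk, for which $I(\delta;x)$ becomes $I(\delta;x^{-1})$. By lower semicontinuity, $\gamma$ is bounded on $\Sigma$.

We first rewrite the assumption on $I$. Let $y=asb$ with $a,b\in B(\delta R)$, $|s|>R$ and $\delta<\kappa^{-2}$. Then $|y|\ge R/\kappa^2$. Hence $(g_{\delta R}*\mu_R*g_{\delta R})(y)\le I(\kappa^2\delta;y)$ and $g(y)\lesssim g(R)$, which gives
\begin{equation}\label{eq:J}
\lim_{\delta\to0}\ \limsup_{R\to\infty}\ \frac{\|g_{\delta R}*\mu_R*g_{\delta R}\|_\infty}{g(R)}=0 .
\end{equation}

\subsection*{Step 1: comparison constants}
For $1\le t<\infty$, let $N_t$ be the least constant such that, for all $h:\Gamma\to[0,\infty]$,
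\begin{equation}\label{eq:N}
\|U_t*h\|_\infty\le N_t\|g*h\|_\infty\qquad\text{and}\qquad\|h*U_t\|_\infty\le N_t\|h*g\|_\infty .
\end{equation}
It is finite, because $g(e)=1$ and $\|U_t\|_1<\infty$. It is unchanged when the walk is reversed. Our goal is to bound $N_t$ uniformly in $t$.

We need a local form of \eqref{eq:N}: there is $C_1$ such that, for all $r,t\ge1$ and $h\ge0$,
\begin{equation}\label{eq:Nloc}
\|h*U_{r\wedge t}\|_\infty\le C_1N_t\|h*g_{Lr}\|_\infty,\qquad\|U_{r\wedge t}*h\|_\infty\le C_1N_t\|g_{Lr}*h\|_\infty .
\end{equation}
By symmetry it suffices to prove the first inequality. Put $h_y(w):=h(w)\ind_{\{|w^{-1}y|\le Lr\}}$. By Lemma~\ref{lem:loc} and \eqref{eq:N},
\[
\|h*U_{r\wedge t}\|_\infty\le2\sup_y\,(h_y*U_t)(y)\le2N_t\sup_{y,z}\sum_wh_y(w)\,g(w^{-1}z).
\]
The terms with $|w^{-1}z|\le Lr$ add up to at most $(h*g_{Lr})(z)$. In the other non-zero terms we have $|w^{-1}z|>Lr\ge|w^{-1}y|$, so $g(w^{-1}z)\lesssim g(w^{-1}y)$. These terms add up to $\lesssim(h*g_{Lr})(y)$, and \eqref{eq:Nloc} follows.

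\subsection*{Step 2: a quadratic inequality}
Let $\delta\in(0,\frac1{2L})$, to be chosen small. For $j\in\N$ put
\[
\cA_j:=\{2^j<|x|\le2^{j+1}\},\qquad r_j:=\delta2^{j+1},\qquad\mu^j:=\mu_{c_02^j},\qquad g^j:=g_{Lr_j}.
\]
Note that $Lr_j\le2^j$. We bound the times $n>A(\delta|x|)$ by \eqref{eq:large} and $\gamma_\delta\le\gamma$, and the earlier times by \eqref{eq:basic}. This yields a constant $C_2$ \emph{that does not depend on $\delta$}, and an integer $j_0=j_0(\delta)$, such that for $j\ge j_0$ and $t\in[1,\infty]$
\begin{equation}\label{eq:quad}
U_t\le C_2\,g+U_{r_j\wedge t}*\mu^j*U_{r_j\wedge t}\qquad\text{on }\cA_j .
\end{equation}
Enlarging $j_0$, we may assume that $r_j\ge1$ and $c_02^j\ge1$ for $j\ge j_0$. By \eqref{eq:J} we may also assume that
\begin{equation}\label{eq:eps}
\|g^j*\mu^j*g^j\|_\infty\le\eps\,g(x)\qquad\text{for }j\ge j_0,\ x\in\cA_j,
\end{equation}
where $\eps=\eps(\delta)\to0$ as $\delta\to0$.

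Define the \emph{excess} of $G$, its restrictions and their masses by
\[
\cE:=(G-2C_2\,g)^+,\qquad\cE_j:=\cE\ind_{B(2^j)},\qquad m_j:=\|\cE_j\|_1<\infty .
\]
With $H_j:=H_{r_j}$ and $H_j':=H'_{r_j}$ (we drop the original indexing), Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:split}
U_{r_j}\le H_j*(2C_2\,g^j+\cE_j),\qquad U_{r_j}\le(2C_2\,g^j+\cE_j)*H'_j .
\end{equation}

\subsection*{Step 3: the excess has small mass}
Take $t=\infty$ in \eqref{eq:quad}, and apply \eqref{eq:split} first to the left factor and then to the right factor. On $\cA_j$ we obtain
\begin{align*}
G\le{}& C_2\,g+4C_2^2\,H_j*g^j*\mu^j*g^j*H_j'\\
&+2C_2\,H_j*g^j*\mu^j*\cE_j*H_j'+H_j*\cE_j*\mu^j*U_{r_j}.
\end{align*}
By \eqref{eq:eps}, the first line is at most $(C_2+16C_2^2\eps)g$. This is at most $2C_2\,g$ if $16C_2\eps\le1$. In that case $\cE$ is bounded on $\cA_j$ by the second line. Summing over $\cA_j$ and using \eqref{eq:exit} and \eqref{eq:potter}, we get
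\[
m_{j+1}-m_j\lesssim\frac{A(Lr_j)}{A(2^j)}\,m_j\le C_3\,\delta^{\alpha/2}m_j\qquad(j\ge j_0),
\]
with $C_3$ independent of $\delta$.

We now fix $\delta$ so small that
\[
16C_2\eps\le1,\qquad1+C_3\delta^{\alpha/2}\le2^{\alpha/2},\qquad4C_1C_2\eps\le\tfrac14 .
\]
Then $m_j\lesssim2^{j\alpha/2}$, and so $\sum_jm_j/A(2^j)<\infty$. We can therefore choose $j_1\ge j_0$ such that
\[
Q:=\sum_{j\ge j_1}H_j*\cE_j*\mu^j\qquad\text{satisfies}\qquad\|Q\|_1\le\tfrac14 .
\]
None of these choices involves $t$.

\subsection*{Step 4: a linear inequality}
Let $t<\infty$ and $j\ge j_1$. In \eqref{eq:quad}, apply \eqref{eq:split} to the left factor only:
\[
U_t\le C_2\,g+2C_2\,H_j*g^j*\mu^j*U_{r_j\wedge t}+Q*U_t\qquad\text{on }\cA_j .
\]
By \eqref{eq:Nloc} with $h=g^j*\mu^j$, and by \eqref{eq:eps}, the middle term is at most $4C_1C_2\eps N_t\,g\le\frac14N_t\,g$ on $\cA_j$. On the finite set $B(2^{j_1})$ we simply use $U_t\le G\lesssim g$. Thus, for a constant $C_4$ that does not depend on $t$,
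\[
U_t\le\big(C_4+\tfrac14N_t\big)\,g+Q*U_t\qquad\text{on all of }\Gamma .
\]
Convolve on the right with $h\ge0$ and use \eqref{eq:N} for the last term. This gives
\[
\|U_t*h\|_\infty\le\big(C_4+\tfrac12N_t\big)\|g*h\|_\infty .
\]
The same argument for the reversed walk bounds $\|h*U_t\|_\infty$ by $(C_4+\frac12N_t)\|h*g\|_\infty$, after enlarging $C_4$. Therefore $N_t\le C_4+\frac12N_t$. Since $N_t$ is finite, we conclude that $\sup_tN_t\le2C_4$.

\subsection*{Step 5: conclusion}
Let $\delta\in(0,1)$ be arbitrary again, and let $|x|=R\ge1/\delta$. Apply \eqref{eq:basic} with $r=\delta R$, and then both inequalities in \eqref{eq:Nloc} with $t=r$:
\[
T(\delta;x)\lesssim\delta^{\alpha/2}g(R)+\|g_{L\delta R}*\mu_{c_0R}*g_{L\delta R}\|_\infty .
\]
The right hand side is a.n.\ by \eqref{eq:J}. The last assertion of Theorem~\ref{th:suff} follows from Lemma~\ref{lem:refor}.\qed

\section{Soft results}\label{sec:soft}

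\subsection{Proof of Proposition~\ref{pr:Lp}}
We may assume $\mu(e)>0$. By Lemma~\ref{lem:density}, the results of Section~\ref{sec:key} apply. Define $q$ by $\frac1q=1-\frac1{2p}$. By \eqref{eq:LLT}, $\|p_n\|_q\lesssim a_n^{-D/(2p)}$. Since $D/(2p)<\alpha$, summing over $n$ gives $\|U_r\|_q\lesssim A(r)\,r^{-D/(2p)}$. By Young's inequality and \eqref{eq:Lp},
\[
\|U_{\delta R}*\mu_{c_0R}*U_{\delta R}\|_\infty\le\|U_{\delta R}\|_q^2\,\|\mu_{c_0R}\|_p\lesssim\frac{A(\delta R)^2}{A(R)^2}\,\delta^{-D/p}g(R)\sim\delta^{2\alpha-D/p}g(R)
\]
as $R\to\infty$. So $T$ is a.n.\ by \eqref{eq:basic}, and Lemma~\ref{lem:refor} gives the SRT. For $p=1$, condition \eqref{eq:Lp} is contained in \eqref{eq:exit}.\qed

\subsection{Proof of Theorem~\ref{th:var}: positive statements}\label{sec:var}
We use the central limit theorem of Cr\'epel and Raugi \cite{CR}, in the form given in \cite[Section~1.1]{BB}. Let $\xi_i$ be i.i.d.\ in $\cN$ with $\E\|\xi_1\|^2<\infty$, and suppose that their projection to $\fn/[\fn,\fn]$ has mean zero and non-degenerate covariance. Then $\Delta_{1/\sqrt k}(\xi_1\cdots\xi_k)$ converges in law to the value at time one of a diffusion on $\G$. Its generator is $\frac12\sum_iE_i^2+B$, where $(E_i)$ is a basis of $\fn_1$ and $B\in\fn_2$. The density of the limit satisfies
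\[
C^{-1}\exp(-C\|u\|^2)\le\phi(u)\le C\exp(-\|u\|^2/C),
\]
see \cite{Al2}. For $D\ge3$ these bounds give $\gamma(u)\approx\|u\|^{2-D}$, so such a limit is regular.

Let $\Gamma_0$ be a torsion-free normal subgroup of finite index $\ell$ in $\Gamma$, on which $f_x$ is trivial. The map $\pi$ embeds $\Gamma_0$ as a lattice in $\cN$. Let $0=\zeta_0<\zeta_1<\cdots$ be the times at which the walk is in $\Gamma_0$. Then $(S_{\zeta_k})$ is an irreducible walk on $\Gamma_0$, and $\zeta_1$ has mean $\ell$ and exponential tails. Word length is subadditive, so Wald's identities give $\E[\max_{n\le\zeta_1}|S_n|^2]<\infty$.

This induced walk is centered. Choose representatives $t_c$ of the cosets $c$ of $\Gamma_0$, with $t_{\Gamma_0}=e$, and write $t_cx=\lambda(c,x)t_{cx}$ with $\lambda(c,x)\in\Gamma_0$. For a homomorphism $\chi:\Gamma_0\to\R$, the map $\tilde\chi(x):=\sum_c\chi(\lambda(c,x))$ is a homomorphism on $\Gamma$. Before time $\zeta_1$, each coset is visited once on average. Hence $\E[\chi(S_{\zeta_1})]=\E[\tilde\chi(X_1)]=0$. The covariance is non-degenerate by irreducibility, so the central limit theorem applies to $(S_{\zeta_k})$.

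Let $\zeta_{k(n)}\le n<\zeta_{k(n)+1}$, so that $k(n)/n\to1/\ell$. By Lemma~\ref{lem:exit} for the induced walk, $[S_{\zeta_{k(n)}}]_{\sqrt n}$ has the same limit as $[S_{\zeta_{\lfloor n/\ell\rfloor}}]_{\sqrt n}$. The displacement from time $\zeta_{k(n)}$ to time $n$ is bounded by the maximum of $n+1$ i.i.d.\ square integrable variables, so it is $o(\sqrt n)$ in probability. Thus condition (i) holds, and by Theorem~\ref{th:main} the SRT is equivalent to (ii).

For $|x|=R$ and $\delta<\kappa^{-2}$ we can write
\begin{equation}\label{eq:Is}
I(\delta;x)=\sum_{|s|\ge R/\kappa^2}\mu(s)\sum_{a,b\in B(\delta R):\ asb=x}g(a)\,g(b).
\end{equation}
In the inner sum each of $a$ and $b$ determines the other. By the Cauchy--Schwarz inequality, this sum is at most $\sum_{a\in B(R)}|a|^{4-2D}$, which is of order $R$ for $D=3$, of order $\log R$ for $D=4$, and bounded for $D\ge5$. Since $\P(|X_1|>r)=o(r^{-2})$, we get $I(\delta;x)=o(R^{2-D})$ for $D=3$, and under \eqref{eq:tail} for $D\ge4$.\qed

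\subsection{Proof of Theorem~\ref{th:heis}}
In exponential coordinates the product is
\[
(\bar x,x_3)(\bar y,y_3)=\big(\bar x+\bar y,\ x_3+y_3+\tfrac12\bar x\wedge\bar y\big),
\]
and $g(a)=|a|^{-2}$. Fix $s$ and $x$, and put $d_s:=1+|\bar s|_2$. If $asb=x$, then
\[
\bar a\wedge\bar s=x_3-s_3-\tfrac12\bar s\wedge\bar x-\big(a_3+b_3+\tfrac12\bar a\wedge\bar b\big).
\]
Suppose that $|a|\le\rho_1$ and $|b|\le\rho_2$, with $\rho_1\le\rho_2$. Then $\bar a\wedge\bar s$ lies in a fixed interval of length $\lesssim\rho_2^2$. This leaves $\lesssim\rho_1\min(\rho_1,1+\rho_2^2/d_s)$ choices for $\bar a$, and for each of them $\lesssim\rho_1^2$ choices for $a_3$. The same count holds with the roles of $a$ and $b$ exchanged. Summing over dyadic $\rho_1\le\rho_2\le2R$, we see that the inner sum in \eqref{eq:Is} is
\[
\lesssim\sum_{\rho_2}\sum_{\rho_1\le\rho_2}\frac{\rho_1}{\rho_2^2}\min\Big(\rho_1,1+\frac{\rho_2^2}{d_s}\Big)\lesssim\sum_{\rho_2}\min\Big(1,\frac1{\rho_2}+\frac{\rho_2}{d_s}\Big)\lesssim\log\Big(2+\frac R{d_s}\Big).
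\]
Therefore
\[
I(\delta;x)\lesssim R^{-2}\,\E\Big[|X_1|^2\log\Big(2+\frac{|X_1|}{d_{X_1}}\Big);\ |X_1|\ge R/\kappa^2\Big]=o(R^{-2}),
\]
and Theorem~\ref{th:var} applies.\qed

\section{Counterexamples}\label{sec:counter}

We prove the last statement of Theorem~\ref{th:var}. Let $\Gamma_0$ be as in Section~\ref{sec:var}. Its center is infinite, so we can choose elements $z_k$ in it with $|z_1|\ge2$ and $|z_{k+1}|\ge|z_k|^2$. Put
\[
\omega(r):=\frac1{r^2\log r}\quad\text{if }D=4,\qquad\omega(r):=r^{2-D}\quad\text{if }D\ge5 .
\]
For a small $c>0$, give mass $c\,\omega(|z_k|)$ to each of $z_k$ and $z_k^{-1}$. Spread the remaining mass uniformly over a finite symmetric generating set of $\Gamma$. The resulting $\mu$ is symmetric and irreducible, has a finite second moment, and satisfies $\P(|X_1|>r)=O(\omega(r))$.

In \eqref{eq:I} with $x=z_k$, keep only the terms with $a\in\Gamma_0$ and $b=a^{-1}$. For each $\delta$ and all large $k$,
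\[
I(\delta;z_k)\ge c\,\omega(|z_k|)\sum_{a\in\Gamma_0\cap B(\delta|z_k|)}|a|^{4-2D}\ge c'\,|z_k|^{2-D},
\]
where $c'>0$ does not depend on $\delta$. So $I$ is not a.n., and the SRT fails.\qed

\smallskip
On $\Z^4$ the $z_k$ can be powers of one standard generator. On the Heisenberg group, the same masses placed on powers of a standard generator give a walk that does satisfy the SRT, by Theorem~\ref{th:heis}. This shows that the order of the three factors in \eqref{eq:I} matters: the criterion cannot be stated in terms of $\mu*g*g$.

\appendix
\section{Some technical results}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:density}}
The existence of densities for full stable laws on nilpotent groups is mentioned as an open question in \cite[Section~1.2]{CKSWZ}. For stability under the dilations $\Delta_r$, it follows from a maximal rank argument of the kind used in control theory \cite{SJ}.

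First suppose that $\chi(Y)=\beta$ a.s., with $\chi\ne0$. The semigroup property and continuity give $\chi(Y_t)=\beta t$ a.s.\ for every $t$. Then $V$ is carried by a closed half-space. This proves the second sentence of the lemma.

We now work in the group $\R\times\G$, with Lie algebra $\tilde{\mathfrak g}$. For $y$ in the support $\mathcal Y$ of $\nu_1$, and $t>0$, put $c_y(t):=(t,\Delta_{t^{1/\alpha}}y)$. A \emph{word} is a finite sequence $\bw=((y_1,t_1),\dots,(y_k,t_k))$ in $\mathcal Y\times(0,\infty)$. Its product is $\Pi(\bw):=c_{y_1}(t_1)\cdots c_{y_k}(t_k)$. Let $\fl(\bw)\subseteq\tilde{\mathfrak g}$ be the image of the differential of $\Pi$ with respect to $(t_1,\dots,t_k)$, translated on the right to the identity. Under concatenation,
\[
\fl(\bw\bw')=\fl(\bw)+\Ad_{\Pi(\bw)}\fl(\bw').
\]

Choose $\bw_0$ such that $\fl:=\fl(\bw_0)$ has maximal dimension. Then $\fl(\bw_0\bw)=\fl$, so $\Ad_{\Pi(\bw_0)}\fl(\bw)\subseteq\fl$ for every $\bw$. The choice $\bw=\bw_0$ shows that $\Ad_{\Pi(\bw_0)}$ preserves $\fl$. Hence $\fl(\bw)\subseteq\fl$ for every $\bw$. Applying this to $\bw\bw_0$, we find that every $\Ad_{\Pi(\bw)}$ preserves $\fl$.

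In particular $\exp(\operatorname{ad}y)$ preserves $\fl$ for $y\in\mathcal Y$. So does $\operatorname{ad}y$, which is a polynomial in $\exp(\operatorname{ad}y)$. By assumption, $\mathcal Y$ spans the abelianization of $\G$, so it generates the Lie algebra of $\G$. Thus $\fl$ is an ideal.

Since $\fl((y,t))\subseteq\fl$, each curve $c_y$ is constant modulo $\exp\fl$. It tends to the identity as $t\to0$, so $(1,y)\in\fl$ for all $y\in\mathcal Y$. If $\fl\ne\tilde{\mathfrak g}$, then by nilpotency a non-zero linear form $(t,u)\mapsto\beta t+\chi(u)$ vanishes on $\fl+[\tilde{\mathfrak g},\tilde{\mathfrak g}]$. Then $\chi\neq0$ and $\chi(Y)=-\beta$ a.s., contrary to our assumption. Hence $\fl=\tilde{\mathfrak g}$.

Let $k$ be the length of $\bw_0$. The map $\Pi$ is a submersion in $(t_1,\dots,t_k)$ at all words near $\bw_0$, and these words have positive measure for $(\nu_1\otimes\mathrm dt)^{\otimes k}$. The image of this measure under $\Pi$ is
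\[
\frac{t^{k-1}}{(k-1)!}\dd t\ \nu_t(\mathrm du),
\]
which therefore has a non-zero absolutely continuous part. By scaling, the singular part of $\nu_t$ has a mass $s$ that does not depend on $t$, and Fubini's theorem now shows that $s<1$. Finally $\nu_2=\nu_1*\nu_1$ gives $s\le s^2$, so $s=0$.\qed

\subsection{Proof of Proposition~\ref{pr:LLT}}
We obtain H\"older regularity one scale at a time, as is usual for jump processes \cite{BL}, here by a coupling. We then combine it with weak convergence, as in \cite{CH}.

\subsubsection*{Step 1: contraction}
We claim that there are $\theta\in(0,\alpha/4]$ and $\lambda<1$ with the following property. For each $z\ne e$ there are a time $1\le n(z)\lesssim A(|z|)$ and a coupling $(W,W')$ of two copies of $S_{n(z)}$ such that $Z:=W^{-1}zW'$ satisfies
\begin{equation}\label{eq:contract}
\E\big[|Z|^\theta;\ Z\ne e\big]\le\lambda|z|^\theta .
\end{equation}

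Translations are continuous in $L^1(\G)$. By scaling, there is $t_0\ge1$ such that $Y_{t_0}$ and $u\bullet Y_{t_0}$ can be coupled to agree with probability at least $\frac34$, for every $u\in\Sigma$. For large $|z|$ we take $n(z):=\lfloor t_0A(|z|)\rfloor$, and we put $\xi:=|Z|/|z|$. By \eqref{eq:quasi} and \eqref{eq:exit}, $\P(\xi>t)\lesssim t^{-\alpha/2}$ for $t\ge1$, whatever the coupling. By Jensen's inequality there is $K>1$, independent of $z$ and of the coupling, such that $\E[(1\vee\xi)^\theta]\le K^\theta$ for all $\theta\le\alpha/4$.

Let $r=|z|\to\infty$ along a sequence on which $\hat z\to u$ and $f_z$ is constant. By \eqref{eq:mult} and Lemma~\ref{lem:F}, $[W]_r\Rightarrow Y_{t_0}$ and $[zW']_r\Rightarrow u\bullet Y_{t_0}$. By Skorokhod's representation, we can realize both convergences in probability, with limits that agree with probability at least $\frac34$. On that event $\xi\to0$ in probability, by \eqref{eq:mult}. By compactness of $\Sigma$, for all $z$ outside a finite set there is thus a coupling with $\P(\xi\le K^{-3})\ge\frac12$. For this coupling,
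\[
\E[\xi^\theta]\le K^\theta-\tfrac12\big(1-K^{-3\theta}\big).
\]
The right hand side equals $1$ at $\theta=0$ and has a negative derivative there. So it is less than $1$ for all small $\theta>0$.

For each of the finitely many remaining $z$, choose $n(z)\ge1$ with $p_{n(z)}(z)>0$, and take $W,W'$ independent. Then $\P(Z=e)\ge p_{n(z)}(z)\,p_{n(z)}(e)>0$. As $\theta\to0$, the left hand side of \eqref{eq:contract} tends to $\P(Z\ne e)<1$, by dominated convergence. This proves the claim.

\subsubsection*{Step 2: total variation}
Start two walks from $e$ and from $z\ne e$. When their relative position is $Z_k\ne e$, run both for $n(Z_k)$ steps, with the coupling of Step~1 for the endpoints. Once they meet, move them together. Each of them is a random walk with step law $\mu$, and $\E[|Z_k|^\theta;Z_k\ne e]\le\lambda^k|z|^\theta$. By \eqref{eq:potter}, the probability that they have not met by time $n$ is at most
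\[
\sum_{k\ge0}\E\Big[\frac{n(Z_k)}n\wedge1;\ Z_k\ne e\Big]\lesssim\sum_{k\ge0}\E\Big[\Big(\frac{|Z_k|}{a_n}\Big)^\theta;\ Z_k\ne e\Big]\lesssim\Big(\frac{|z|}{a_n}\Big)^\theta .
\]
Applied to the reversed walk, this gives $\sum_x|p_n(xz)-p_n(x)|\lesssim(|z|/a_n)^\theta$ for some $\theta>0$. Convolving on the left with $p_m$, we get
\begin{equation}\label{eq:holder}
|p_{m+n}(xz)-p_{m+n}(x)|\lesssim\|p_m\|_\infty\,(|z|/a_n)^\theta .
\end{equation}

\subsubsection*{Step 3: conclusion}
Let $\eta>0$ and $\eta a_n\ge1$. Average \eqref{eq:holder}, with $m=n$, over $z\in B(\eta a_n)$:
\[
\|p_{2n}\|_\infty\lesssim(\eta a_n)^{-D}+\eta^\theta\|p_n\|_\infty .
\]
For a small fixed $\eta$ and all large $n$, this gives $a_{2n}^D\|p_{2n}\|_\infty\le C+\frac12a_n^D\|p_n\|_\infty$. So $a_n^D\|p_n\|_\infty$ is bounded along powers of two. It is bounded along all $n$, because $\|p_n\|_\infty$ is non-increasing.

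It now follows from \eqref{eq:holder} that $a_n^D|p_n(xz)-p_n(x)|\lesssim(|z|/a_n)^\theta$. Let $[x_n]_{a_n}\to u$ and let $\eta>0$ be arbitrary. Averaging over $z\in B(\eta a_n)$ again,
\[
a_n^D\,p_n(x_n)=\frac{a_n^D}{\#B(\eta a_n)}\,\P\big(|x_n^{-1}S_n|\le\eta a_n\big)+O(\eta^\theta).
\]
By \eqref{eq:mult} and \eqref{eq:equi}, the first term on the right converges to $\phi^\eta(u)$, the average of the density of $Y$ over $u\bullet\{\|v\|\le\eta\}$. Every $u\in\G$ arises in this way, so the bounded continuous functions $\phi^\eta$ form a uniformly Cauchy family as $\eta\to0$. They converge in $L^1$ to the density of $Y$. Their uniform limit $\phi$ is thus a bounded continuous version of that density, and $a_n^Dp_n(x_n)\to\phi(u)$.\qed

\end{document}
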